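\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp thresholds for the Tur\'an and spectral Tur\'an problems for $t$-color-critical graphs in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $t$-color-critical graph with $\chi(F)=r+1$. Among large $F$-free graphs, the number of edges, the adjacency spectral radius and (for $r\ge3$) the signless Laplacian spectral radius are all maximized by $t-1$ vertices joined to an $r$-partite graph. We determine when this remains true for $F$-free subgraphs of the random graph $G(n,p)$, in a range $n^{-c}\le p\le1$. For every such $F$ and each of the three parameters, the statement either holds throughout the range or has a sharp threshold at a positive constant, and we characterize which case occurs. For $t\ge2$ the largest possible threshold is $2^{-1/(t-1)}$. The threshold of the Petersen graph is $1/2$, and there are graphs whose three thresholds are distinct. For constant $p$, on either side of the threshold, a finite optimization problem gives the asymptotic surplus over the best $r$-partite subgraph.
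\end{abstract}

\section{Introduction}
All graphs are finite and simple. The number of edges of a graph $G$ is $e(G)$, its chromatic number is $\chi(G)$, and its complement is $\overline G$. We use $\cup$ for the disjoint union of graphs, $\vee$ for the join, and $T_{n,r}$ for the balanced complete $r$-partite graph of order $n$. Adding the diagonal matrix of degrees to the adjacency matrix $A(G)$ gives the \emph{signless Laplacian matrix} $Q(G)$. The largest eigenvalues of $A(G)$ and $Q(G)$ are denoted by $\lambda(G)$ and $q(G)$.

Let $\rho$ be one of $e,\lambda,q$. For a host graph $G$, let $\ex_\rho(G,F)$ be the largest value of $\rho(H)$ over all $F$-free spanning subgraphs $H$ of $G$, and let $\EX_\rho(G,F)$ be the set of maximizers. Taking $G=K_n$ gives the classical Tur\'an problem and its two spectral versions. Throughout the paper $\chi(F)=r+1\ge3$, and \emph{every statement about $q$ assumes $r\ge3$}.

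\begin{definition}\label{def:crit}
For an integer $t\ge1$, the graph $F$ is \emph{$t$-color-critical} if
\begin{enumerate}
\item[(i)] no deletion of $t-1$ vertices makes $F$ $r$-colorable, and
\item[(ii)] $V(F)$ splits into $r-1$ independent sets and one further set that spans exactly $t$ edges, these edges being pairwise disjoint.
\end{enumerate}
\end{definition}

The case $t=1$ is that of color-critical graphs. Other examples are $tK_{r+1}$, the Petersen graph (with $t=3$ and $r=2$), and
\[
F_{t,s}:=\bigl(tK_2\cup\overline K_{s-2t}\bigr)\vee T_{s(r-1),r-1}\qquad(s\ge2t).
\]
In the complete host the three problems have the same answer.

\begin{theorem}[\cite{Sim74,CJZZ}]\label{thm:known}
If $F$ is $t$-color-critical and $n$ is large, then $K_{t-1}\vee T_{n-t+1,r}$ is, up to isomorphism, the only graph in $\EX_\rho(K_n,F)$.
\end{theorem}

Simonovits~\cite{Sim74} proved this for $\rho=e$ in 1974. The case $\rho=\lambda$ is due to Fang et al.\ and to Zhang; see \cite[Theorem~1.3]{CJZZ}. The case $\rho=q$ was conjectured by Zheng, Li and Li~\cite{ZLL} and recently proved by Chen, Jin, Zhang and Zheng~\cite{CJZZ}.

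In 1990, Babai, Simonovits and Spencer~\cite{BSS} began the study of exact extremal theorems in the random host $G(n,p)$. They showed that, with high probability (whp), the largest subgraphs of $G(n,1/2)$ without a given odd cycle are bipartite. Brightwell, Panagiotou and Steger~\cite{BPS} proved Tur\'an's theorem in $G(n,p)$ for $p\ge n^{-c}$, and DeMarco and Kahn~\cite{DK} found the order of its threshold. Hoshen and Samotij~\cite{HS} and Hoshen, Samotij and Zhukovskii~\cite{HSZ} located the sharp threshold for all strictly $2$-balanced color-critical graphs. For arbitrary $F$, Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} transferred the asymptotic Erd\H os--Stone--Simonovits theorem to $G(n,p)$. All these thresholds are polynomially small. To our knowledge, the threshold for Theorem~\ref{thm:known} with $t\ge2$ has not been determined for any of the three parameters.

In this paper we show that it is often a positive constant, and we identify the constant. For a partition $\Pi=(V_0,V_1,\dots,V_r)$ of $V(G)$, let $G[\Pi]$ be obtained from $G$ by deleting the edges inside each of $V_1,\dots,V_r$. We call $G[\Pi]$ \emph{standard} if $|V_0|=t-1$. Standard subgraphs are $F$-free by Definition~\ref{def:crit}(i).

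\begin{theorem}\label{thm:main}
Let $F$ be $t$-color-critical and $\rho\in\{e,\lambda,q\}$. There are $c>0$ and $p_\rho(F)\in[0,1)$ such that the following holds for every fixed $\varepsilon>0$ and all $n^{-c}\le p\le1$.
\begin{enumerate}
\item[(i)] If $p\ge(1+\varepsilon)p_\rho(F)$, then whp every graph in $\EX_\rho(G(n,p),F)$ is standard.
\item[(ii)] If $p\le(1-\varepsilon)p_\rho(F)$, then whp no graph in $\EX_\rho(G(n,p),F)$ is standard.
\end{enumerate}
\end{theorem}

At $p=1$ this recovers all three cases of Theorem~\ref{thm:known}, apart from the final balancing of the part sizes. We do not optimize $c$, and we do not treat $p=p_\rho(F)$.

Call a $t$-color-critical graph \emph{separated} if it has $t$ vertices, pairwise at distance at least three, whose deletion leaves an $r$-colorable graph. Color-critical graphs and $tK_{r+1}$ are separated.

\begin{theorem}\label{thm:values}
Let $F$ be $t$-color-critical.
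\begin{enumerate}
\item[(i)] $p_\rho(F)=0$ if and only if $F$ is separated.
\item[(ii)] If $t\ge2$, then $p_q(F)\le p_\lambda(F)\le p_e(F)\le2^{-1/(t-1)}$, with equality throughout for $F=F_{t,s}$.
\item[(iii)] If $F$ is the Petersen graph, then $p_\lambda(F)=p_e(F)=1/2$.
\item[(iv)] If $r\ge3$ and $F=F_{2,s}\cup K_{r+1}$, then $0<p_q(F)<p_\lambda(F)<p_e(F)$.
\end{enumerate}
\end{theorem}

Thus the equality $\EX_q=\EX_e$, which is the content of the conjecture of Zheng, Li and Li, does not extend to dense random hosts.

\begin{coro}
Let $r\ge3$ and $F=F_{2,s}\cup K_{r+1}$. For all $p$ in a nonempty open interval, whp every graph in $\EX_q(G(n,p),F)$ is standard and no graph in $\EX_e(G(n,p),F)$ is standard.
\end{coro}

The thresholds come from a more general result, which also applies below them. It uses a finite description of how a few exceptional vertices are attached to the $r$ parts.

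\begin{definition}\label{def:profile}
Let $W$ be a finite set, and let $T$ contain each element of $W$ independently with probability $p$. A \emph{$p$-profile} on $W$ is a list $\mathcal A=(A_1,\dots,A_r)$ of random subsets of $T$. A \emph{value of $A_j$} is a set that $A_j$ equals with positive probability. The graph $B(\mathcal A)$ consists of the independent set $W$ and a complete $r$-partite graph whose $j$th class contains, for each value $S$ of $A_j$, exactly $|V(F)|$ vertices with neighborhood $S$ in $W$. The profile is \emph{$F$-free} if $B(\mathcal A)$ is. The \emph{excess} of $w\in W$ is
\[
\alpha_w:=\frac1p\sum_{j=1}^r\PP(w\in A_j)-(r-1)\in[1-r,1].
\]
\end{definition}

Put
\[
g_e(\alpha)=\alpha,\qquad g_\lambda(\alpha)=\frac{\alpha(2r-2+\alpha)}{2r-1},\qquad g_q(\alpha)=\frac{(r-2)\alpha}{r-1-\alpha}.
\]
These functions are strictly increasing on $[1-r,1]$, they fix $0$ and $1$, and $g_q<g_\lambda<g_e$ on $(0,1)$. The \emph{$\rho$-gain} of a profile is $\sum_{w\in W}g_\rho(\alpha_w)$. Let $\nu_\rho(F,p)$ be the supremum of the $\rho$-gain over all $F$-free $p$-profiles. Let $b_\rho(G)$ be the maximum of $\rho$ over the $r$-partite subgraphs of $G$.

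\begin{theorem}\label{thm:general}
Suppose that $F$ satisfies Definition~\ref{def:crit}(ii) for some $t$. Fix $p\in(0,1]$ and let $G=G(n,p)$. Then the supremum $\nu_\rho(F,p)$ is attained, and whp
\begin{align*}
\ex_e(G,F)&=b_e(G)+\frac{pn}{r}\,\nu_e(F,p)+o(n),\\
\ex_\lambda(G,F)&=b_\lambda(G)+\frac{(2r-1)p}{r(r-1)}\,\nu_\lambda(F,p)+o(1),\\
\ex_q(G,F)&=b_q(G)+\frac{4(r-1)p}{r(r-2)}\,\nu_q(F,p)+o(1).
\end{align*}
Moreover, whp every graph in $\EX_\rho(G,F)$ becomes $r$-partite after deleting $O(1)$ vertices.
\end{theorem}

The threshold in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:threshold}
p_\rho(F)=\sup\bigl(\{0\}\cup\{p\in(0,1]:\nu_\rho(F,p)>t-1\}\bigr).
\end{equation}

\noindent\textbf{Our approach.}
The proof in \cite{CJZZ} uses symmetrization, which is not available here because a vertex of $G(n,p)$ cannot copy the neighborhood of another. There is also a new difficulty. The partition underlying an extremal subgraph depends on $G$, so it might split a common neighborhood very unevenly.

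Our first tool, Lemma~\ref{lem:split}, rules this out. For maximum cuts such a statement was proved in \cite{HSZ}, by showing that all nearly maximum cuts agree on almost all vertices. That property is lost when the cuts may fall short of the maximum by much more than $\sqrt{np}$, whereas we need a shortfall of order $n$ and a nonlinear objective. We therefore count the nearly optimal partitions instead. If there were many, then resampling a few edges would raise the optimum, by Sudakov's inequality, although resampling preserves the distribution. Perturbation arguments for nearly optimal solutions appear earlier in \cite{BPS,HSZ,CR}.

Our second tool is the reduction to profiles. An extremal subgraph has boundedly many exceptional vertices, and each contributes an amount determined by its degree. Thinning a profile to a smaller density strictly increases every excess below $1$. This makes the threshold sharp and excludes ties above it.

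\paragraph{Organization.}
Section~2 contains preliminaries and states two key lemmas, which are proved in Section~3. Theorems~\ref{thm:general}, \ref{thm:main} and~\ref{thm:values} are proved in Sections~4, 5 and~6.

\section{Preliminaries}
In Sections~2--4 we assume only that $F$ satisfies Definition~\ref{def:crit}(ii) for some $t$. Put $v=|V(F)|$, $V=[n]$, $G=G(n,p)$, $D=np$ and $\kappa=1-1/r$. Graphs on $V$ are identified with their edge sets. For $X\subseteq V$, we regard $H-X$ as a graph on $V$ in which the vertices of $X$ are isolated. An \emph{$r$-partition} is a partition with $V_0=\emptyset$.

We write $O^*(y)$ for a quantity bounded by $Cp^{-k}y$, where $C$ and $k$ depend only on $F$. We take $c$ so small that each $O^*(1)$ term below is at most $n^{0.01}$ for large $n$. It suffices to prove our theorems along a subsequence of any given sequence, so we assume that $p\to p_0\in[0,1]$.

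To treat the three parameters together, let $\Phi(H)$ be $2e(H)$, $n\lambda(H)$ or $nq(H)$, according to $\rho$. Let $a=1$ if $\rho=q$ and $a=0$ otherwise, and set
\[
f(y,z)=a(y^2+z^2)+2yz,\qquad \Phi(H;\bx)=\sum_{yz\in H}f(x_y,x_z).
\]
For $\rho\in\{\lambda,q\}$, a \emph{Perron vector} of $H$ is a nonnegative eigenvector $\bx$ for $\rho(H)$ with $\|\bx\|^2=n$. For $\rho=e$, the only vector we allow is the all-ones vector $\one$, and we call it the Perron vector. In all cases $\Phi(H;\bx)\le\Phi(H)\|\bx\|^2/n$, with equality for a Perron vector.

We need the stability theorems of Erd\H os and Simonovits for $e$, of Nikiforov for $\lambda$, and of Zheng, Li and Fan for $q$. We also need the container theorem.

\begin{theorem}[\cite{Sim68,Nik,ZLF}]\label{thm:stab}
If $C$ is an $F$-free graph on $V$ with $\Phi(C)\ge(1-o(1))(1+a)\kappa n^2$, then $C$ differs from a copy of $T_{n,r}$ in $o(n^2)$ edges.
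\end{theorem}

\begin{theorem}[\cite{BMS,ST}]\label{thm:cont}
There is $c_F\in(0,1)$ with the following property. For every $\varepsilon>0$ and large $n$, there is a family of at most $\exp(n^{2-c_F})$ graphs on $V$, each containing at most $\varepsilon n^v$ copies of $F$, such that every $F$-free graph on $V$ is a subgraph of one of them.
\end{theorem}

We call $G$ \emph{typical} if it has the following properties. Here $J$ is the all-ones matrix and $e_H(S,S')=\one_S^{T}A(H)\one_{S'}$.
\begin{enumerate}
\item[(P1)] For each fixed $k$, any $k$ vertices have $np^k+O(n^{0.6})$ common neighbors.
\item[(P2)] $\|A(G)-pJ\|=O(\sqrt n)$.
\item[(P3)] Every $F$-free graph on $V$ lies in a graph $C$ that has $o(n^v)$ copies of $F$ and satisfies $e_{G\cap C}(S,S')=p\,e_C(S,S')+o(nD)$ for all $S,S'\subseteq V$.
\end{enumerate}
Whp $G$ is typical. Property (P1) follows from Hoeffding's inequality, and (P2) from \cite[Corollary~4.4.8]{Ver}. For (P3), take $c<c_F/3$, let $\varepsilon\to0$ slowly in Theorem~\ref{thm:cont}, and apply Hoeffding's inequality with deviation $n^{2-c_F/3}$ to every $C,S,S'$. Outside probability estimates, we assume that $G$ is typical.

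Property (P2) has two standard consequences.
\begin{enumerate}
\item[(C1)] Let $\gamma>0$ depend only on $F$. For every $S\subseteq V$, all but $O^*(1)$ vertices $y$ satisfy $\bigl||N_G(y)\cap S|-p|S|\bigr|\le\gamma np^2$.
\item[(C2)] Let $S_1,S_2,\dots$ be boundedly many sets of size at least $n^{0.9}/2$, and choose $y_i\in S_i$ independently and uniformly. Any $h$ prescribed pairs $y_iy_j$ are all edges of $G$ with probability $p^h+O(n^{-0.4})$.
\end{enumerate}
Indeed, (C1) holds because $\|(A(G)-pJ)\one_S\|^2=O(n^2)$. For (C2), replace the edge indicators by $p$ one at a time. With the other vertices fixed, each replacement costs at most $\|A(G)-pJ\|/\sqrt{|S_i||S_j|}$.

A subgraph $H\subseteq G$ is \emph{near-extremal} if it is $F$-free and $\Phi(H)\ge(1-o(1))(1+a)\kappa nD$. Put $K=30$ and $L=4K^2$, so that $f\le L$ on $[0,K]^2$.

\begin{lem}\label{lem:stab}
Let $H$ be near-extremal with Perron vector $\bx$.
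\begin{enumerate}
\item[(i)] $\Phi(H)=(1+o(1))(1+a)\kappa nD$, all entries of $\bx$ are at most $K$, and $\|\bx-\one\|^2=o(n)$.
\item[(ii)] Some $r$-partition has $o(nD)$ edges of $H$ inside its parts. Every such partition has parts of size $(1/r+o(1))n$.
\item[(iii)] Every set $U$ of at least $n/(2r)$ vertices contains a vertex $w$ with $\sum_{z\in N_G(w)\cap U}f(x_w,x_z)\ge D/(8r)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first bound $\bx$ when $\rho\ne e$. Write $R=A(G)/D=J/n+E$, where $\|E\|=O^*(n^{-1/2})$. Since $(1+a)\kappa\ge a+1/3$, we have $\rho(H)-a\,d_H(u)\ge D/5$ for all $u$. The eigenequations give $\bx\le5R\bx\le25R^2\bx$ entrywise. If a bar denotes the average entry, then
\[
R^2\bx=\overline{\bx}\,R\one+\overline{E\bx}\,\one+E^2\bx\le(1+o(1))\one .
\]
Hence all entries of $\bx$ are at most $K$.

Take $C\supseteq H$ from (P3). The weight $f(x_y,x_z)$ is a sum of products of a bounded nonnegative function of $y$ and one of $z$. Integrating (P3) over the level sets of these functions gives
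\[
\Phi(H)\le\Phi(G\cap C;\bx)=p\,\Phi(C;\bx)+o(nD).
\]
By the graph removal lemma, $C$ becomes $F$-free after deleting $o(n^2)$ edges, and this changes $\Phi(C;\bx)$ by $o(n^2)$. By Theorem~\ref{thm:stab}, $C$ differs in $o(n^2)$ edges from a copy $C'$ of $T_{n,r}$. The Cauchy--Schwarz inequality gives
\[
\Phi(C';\bx)\le a\kappa n^2+\kappa\Bigl(\sum_u x_u\Bigr)^2+O(n)\qquad\text{and}\qquad \sum_ux_u\le n.
\]
This yields the upper bound on $\Phi(H)$ and forces $\sum_ux_u=(1-o(1))n$, which proves (i).

By (P3), $H$ has $o(nD)$ edges inside the parts of $C'$. By (i) and (P1), $\Phi(H)=2(1+a)e(H)+o(nD)$, so $e(H)=(\kappa/2+o(1))nD$. Hence, by (P2), any partition as in (ii) separates at least $(\kappa/2-o(1))n^2$ pairs of vertices, and so it is asymptotically balanced.

For (iii), the set $U'=\{u\in U:x_u\ge1/2\}$ has at least $n/(3r)$ vertices. By (C1), some $w\in U'$ has at least $D/(4r)$ neighbors in $U'$. Each of these edges has weight at least $1/2$.
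\end{proof}

\begin{lem}\label{lem:missing}
There are constants $\gamma_0>0$ and $C_0\ge1$ with the following property. Let $H$ be near-extremal with Perron vector $\bx$, let $\Pi=(V_0,\dots,V_r)$, and let $d\ge0$. Suppose that $|H\setminus G[\Pi]|\le d$, and that $\Phi(G[\Pi'])\le\Phi(H)+d$ for every partition $\Pi'$ with $V_0'\subseteq V_0$. Then at most $C_0d/D$ entries of $\bx$ are smaller than $\gamma_0$, and $|G[\Pi]\setminus H|\le C_0d$.
\end{lem}

\begin{proof}
For the first assertion we may assume $\rho\neq e$. For $0<\gamma\le1/2$, put $\gamma'=\gamma^2/(640K)$. Let $S$ be a set of vertices with entries below $\gamma'$, each having at least $3D/4$ neighbors in $G$ with entries at least $\gamma$. We claim that
\begin{equation}\label{eq:small}
\gamma^2D|S|\le32(L+1)d.
\end{equation}
For $u\in S$, the eigenequation gives $\sum_{z\in N_H(u)}x_z\le3Dx_u$. So the edges of $H$ at $u$ have total weight at most $2K\sum_{z\in N_H(u)}(x_u+x_z)\le10KD\gamma'=\gamma^2D/64$. Move each $u\in S$ to that one of $V_1,\dots,V_r$ which contains the fewest of its neighbors with entries at least $\gamma$, and reset $x_u$ to $\gamma/8$. Call the results $\Pi'$ and $\bx'$. In $G[\Pi']$, each $u\in S$ keeps at least $3D/8$ such neighbors. Therefore
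\[
\Phi(H)-Ld+\frac{6-1}{64}\gamma^2D|S|\le\Phi(G[\Pi'];\bx')\le\Phi(H)+d+3D\cdot\frac{\gamma^2}{64}|S|,
\]
which gives \eqref{eq:small}.

Let $\gamma_1=(1/2)'$ and $\gamma_0=\gamma_1'$. Only $o(n)$ entries are below $1/2$. By (C1) and \eqref{eq:small} with $\gamma=1/2$, the number of entries below $\gamma_1$ is $O(d/D)+O^*(1)$. If $d\ge D\sqrt n$, this is $O(d/D)$, as required. Otherwise it is $o(D)$, and \eqref{eq:small} with $\gamma=\gamma_1$ applies to the set of all vertices with entries below $\gamma_0$.

Now let $Z=G[\Pi]\setminus H$. We have $\Phi(H)+d\ge\Phi(G[\Pi];\bx)\ge\Phi(H)-Ld+\Phi(Z;\bx)$. Only $O(d)$ edges meet a vertex with entry below $\gamma_0$, and every other edge has weight at least $2\gamma_0^2$. Hence $|Z|=O(d)$.
\end{proof}

For an arbitrary graph $\Gamma$ on $V$ and an $r$-partition $\Pi$, let $\Psi(\Gamma,\Pi)$ be the maximum of $\Phi(\Gamma[\Pi];\bx)$ over the allowed vectors $\bx\in[0,K]^V$ with $\|\bx\|^2=n$. Define
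\[
M(\Gamma)=\max_\Pi\Psi(\Gamma,\Pi),\qquad \cN_d(\Gamma)=\{\Pi:\Psi(\Gamma,\Pi)\ge M(\Gamma)-d\}.
\]
Adding an edge to $\Gamma$ increases each $\Psi(\Gamma,\Pi)$ by an amount in $[0,L]$. A balanced partition shows that $M(G)\ge(1-o(1))(1+a)\kappa nD$. By Lemma~\ref{lem:stab}, therefore, $M(G)=\max_\Pi\Phi(G[\Pi])$. Similarly, if $\Pi\in\cN_d(G)$ and $d=o(nD)$, then $G[\Pi]$ is near-extremal, $\Psi(G,\Pi)=\Phi(G[\Pi])$, and the parts have size $(1/r+o(1))n$. Every $H\in\EX_\rho(G,F)$ satisfies $\Phi(H)\ge M(G)$ and is near-extremal.

We can now state the two key lemmas.

\begin{lem}\label{lem:split}
For each fixed $k$, whp the following holds. For all $\Pi\in\cN_{n^{1.1}}(G)$, all $j\in[r]$ and all $S\subseteq X\subseteq V$ with $|X|\le k$,
\[
\bigl|\{y\in V_j\setminus X:N_G(y)\cap X=S\}\bigr|=p^{|S|}(1-p)^{|X\setminus S|}|V_j|+o(np^v).
\]
\end{lem}

\begin{lem}\label{lem:structure}
Whp the following holds for every $H\in\EX_\rho(G,F)$ and every $r$-partition $\Pi$ with the fewest edges of $H$ inside its parts.
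\begin{enumerate}
\item[(i)] $\Pi\in\cN_{n^{1.1}}(G)$.
\item[(ii)] There is a set $X$ of $O^*(1)$ vertices with $H-X\subseteq G[\Pi]$.
\item[(iii)] Given at most $v$ sets $S_i$ of size at least $n^{0.9}/2$, each inside one part, there are distinct vertices $y_i\in S_i$ such that any two of them in different parts are adjacent in $H$.
\end{enumerate}
\end{lem}

\section{Proofs of Lemmas \ref{lem:split} and \ref{lem:structure}}
Put $d=n^{1.1}$. We first count the nearly optimal partitions. We use Sudakov's inequality \cite[Theorem~7.4.1]{Ver}: if $(Y_1,\dots,Y_N)$ is a centered Gaussian vector with $\E(Y_i-Y_j)^2\ge\delta^2$ for all $i\ne j$, then $\E\max_iY_i=\Omega(\delta\sqrt{\log N})$.

\begin{lem}\label{lem:few}
If $p_0<1$, then whp $|\cN_{3d}(G)|\le\exp(n^{0.95})$.
\end{lem}

\begin{proof}
Obtain $G^+$ from $G$ by resampling each pair independently with probability $\theta=n^{-0.3}$. Then $G^+$ has the same distribution as $G$. One edge changes $M$ by at most $L$, so the Efron--Stein inequality gives $\operatorname{Var}M(G)=O(n^2)$. Thus $\E|M(G^+)-M(G)|=O(n)$. By Markov's inequality, it suffices to show that
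\begin{equation}\label{eq:raise}
\E[M(G^+)\mid G]\ge M(G)+n^{1.2}
\end{equation}
for every typical $G$ with $|\cN_{3d}(G)|>\exp(n^{0.95})$. Fix such a graph $G$.

Suppose that $\Pi,\Pi'\in\cN_{3d}(G)$ and that $K_n[\Pi]$ and $K_n[\Pi']$ differ in fewer than $n^{1.9}$ pairs. For all but $4rn^{0.9}$ vertices $u$, the parts of $\Pi$ and $\Pi'$ containing $u$ then have symmetric difference smaller than $n/(2r)$. Each part of $\Pi'$ is this close to at most one part of $\Pi$. So, given $\Pi'$, there are at most $\exp(O(n^{0.9}\log n))$ choices for $\Pi$. We can therefore greedily choose $N=\lceil\exp(n^{0.9})\rceil$ partitions $\Pi_i\in\cN_{3d}(G)$ such that any two of the graphs $K_n[\Pi_i]$ differ in at least $n^{1.9}$ pairs.

Let $\bx^i$ be a Perron vector of $G[\Pi_i]$. Define $\bh_i(yz)=f(x^i_y,x^i_z)$ for $yz\in K_n[\Pi_i]$, and $\bh_i(yz)=0$ for all other pairs. By Lemma~\ref{lem:missing}, at most $n^{0.2}$ entries of $\bx^i$ are below $\gamma_0$. Hence
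\begin{equation}\label{eq:sep}
\|\bh_i-\bh_j\|^2=\Omega(n^{1.9})\qquad(i\ne j).
\end{equation}
Let $\xi=\one_{G^+}-\one_G$ and $\zeta=\xi-\E\xi$, viewed as vectors indexed by pairs. The function $\bh_i(yz)$ is a sum of $O(1)$ products of a bounded function of $y$ and one of $z$. So (P2) gives $|\langle\bh_i,\E\xi\rangle|=O(\theta n^{3/2})=O(n^{1.2})$, and therefore
\begin{equation}\label{eq:gain}
M(G^+)\ge M(G)-O(n^{1.2})+\max_i\langle\bh_i,\zeta\rangle .
\end{equation}
The coordinates of $\zeta$ are independent and bounded by $1$ in absolute value. Since $p_0<1$, their variances lie between $\Omega(\theta p)$ and $\theta$. Let $\zeta'$ have independent centered Gaussian coordinates with the same variances. By \eqref{eq:sep} and Sudakov's inequality,
\[
\E\max_i\langle\bh_i,\zeta'\rangle=\Omega\bigl(\sqrt{\theta p\,n^{1.9}\,n^{0.9}}\bigr)=\Omega(n^{1.24}).
\]

We compare $\zeta$ with $\zeta'$ by Lindeberg's method, as in \cite{Cha}. Let $\tau=n^{-1/4}$ and $\psi(\mathbf z)=\tau^{-1}\log\sum_i\exp(\tau\langle\bh_i,\mathbf z\rangle)$. This function differs from $\max_i\langle\bh_i,\mathbf z\rangle$ by at most $\tau^{-1}\log N=O(n^{1.15})$. Its third derivative in any one coordinate is $\tau^2$ times a third central moment of a variable in $[0,L]$, and so is $O(\tau^2)$. Replace the coordinates of $\zeta$ by those of $\zeta'$ one at a time. The first two moments agree and the third absolute moments are $O(\theta)$, so Taylor's formula gives
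\[
|\E\psi(\zeta)-\E\psi(\zeta')|=O(\tau^2\theta n^2)=O(n^{1.2}).
\]
Hence $\E\max_i\langle\bh_i,\zeta\rangle=\Omega(n^{1.24})$, and \eqref{eq:gain} implies \eqref{eq:raise}.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:split}}]
If $p_0=1$, then by (P1) all but $o(n)$ vertices are adjacent to all of $X$, and the lemma follows. Let $p_0<1$. At most $kn$ edges meet $X$, so
\[
\cN_d(G)\subseteq\cN_{2d}(G-X)\subseteq\cN_{3d}(G).
\]
Fix $X$ and condition on $G-X$, which is independent of the edges meeting $X$. For a fixed $\Pi\in\cN_{2d}(G-X)$ and fixed $S$ and $j$, the count in the lemma is binomial. By Hoeffding's inequality, it deviates from its mean by more than $n^{0.98}=o(np^v)$ with probability at most $2\exp(-2n^{0.96})$. If $|\cN_{2d}(G-X)|\le\exp(n^{0.95})$, this permits a union bound over $\Pi$, $S$ and $j$, and then over $X$. By Lemma~\ref{lem:few}, whp that size bound holds for all $X$ simultaneously.
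\end{proof}

For the rest of this section, let $H$ and $\Pi$ be as in Lemma~\ref{lem:structure}. Put $I=H\setminus G[\Pi]$ and $Z=G[\Pi]\setminus H$. By Lemmas~\ref{lem:stab} and~\ref{lem:missing},
\begin{equation}\label{eq:IZ}
|I|=o(nD)\qquad\text{and}\qquad|Z|\le C_0|I|.
\end{equation}
By the choice of $\Pi$, each vertex has at least as many $H$-neighbors in every other part as in its own.

Let $\gamma=1/(20r)$ and $\eta=\gamma/(8C_0)$. Call a vertex \emph{rich} if it has at least $\eta np$ neighbors in $H$ in every part. Call an edge of $I$ \emph{rich} if its ends have at least $\eta np^2$ common neighbors in $H$ in each of the other $r-1$ parts.

\begin{lem}\label{lem:rich}
There are $O^*(1)$ rich vertices, and every matching of rich edges has size $O^*(1)$.
\end{lem}

\begin{proof}
Let $\mathcal Y$ be a family of $N\ge p^{-9}$ disjoint $i$-sets, consisting either of rich vertices ($i=1$) or of rich edges inside one part ($i=2$). Let $R$ be the complete multipartite graph with $r+1-i$ classes of size $v$, and let $k=|V(R)|$. Assign its classes to the parts in which the members of $\mathcal Y$ have many common neighbors.

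Count the pairs $(Y,\varphi)$, where $Y\in\mathcal Y$ and $\varphi$ embeds $R$ in $G$, sending each class to common $H$-neighbors of $Y$ in its assigned part. By (C2), there are at least $\eta^kN\mu/2$ pairs, where $\mu=(np^i)^kp^{e(R)}$.

We show that only $o(N\mu)$ of these pairs use an edge of $Z$. Let $\omega(y,z)$ be the number of sets $Y\in\mathcal Y$ whose common neighborhood in $G$ contains $y$ and $z$. Applying (P1) to the sets $Y$ and $Y\cup Y'$ gives
\[
\sum_{y,z\in V}\bigl(\omega(y,z)-Np^{2i}\bigr)^2\le Nn^2+O(N^2n^{1.6})=O(N^2n^2p^{4i+1}).
\]
Since $|Z|=o(n^2p)$, the Cauchy--Schwarz inequality yields $\sum_{yz\in Z}\omega(y,z)=o(Nn^2p^{2i+1})$. Once $Y$ and the image of one edge of $R$ are fixed, choose the remaining vertices one at a time. By (P1), there are $O(\mu/(n^2p^{2i+1}))$ ways to do so. This proves the bound $o(N\mu)$.

Thus $\varphi(R)\subseteq H$ for at least $\eta^kN\mu/4$ pairs. No such $\varphi$ occurs with $v$ different sets $Y$. Otherwise $H$ would contain $\overline K_v\vee R$ (if $i=1$) or $vK_2\vee R$ (if $i=2$), and either graph contains $F$. Hence $\eta^kN\mu/4\le vn^k$, that is, $N=O^*(1)$.
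\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:structure}}]
Let $U$ be the set of vertices $y$ with $d_Z(y)\ge\gamma D$, or with fewer than $D/(2r)$ neighbors in $G$ in some part. By \eqref{eq:IZ} and (C1), $|U|\le2C_0|I|/(\gamma D)+O^*(1)$. A vertex that is not rich has degree less than $\eta D$ in $I$. So, by Lemma~\ref{lem:rich}, at most $|I|/4+O^*(n)$ edges of $I$ meet $U$.

For each $y\notin U$, apply (C1) to $N_Z(y)$ and to the sets $N_G(y)\cap V_j$. Discard the edges $yz\in I$ for which $z$ is one of the $O^*(1)$ exceptions. This discards $O^*(n)$ edges. The ends of any remaining edge of $I-U$ have at least
\[
\Bigl(\frac1{2r}-\gamma-2\cdot2\gamma\Bigr)np^2=\frac{np^2}{4r}
\]
common $H$-neighbors in every other part, so the edge is rich. By Lemma~\ref{lem:rich}, there are $O^*(n)$ rich edges. Altogether $|I|\le|I|/4+O^*(n)$, and hence $|I|$ and $|Z|$ are $O^*(n)$.

The Perron vector of $H$ shows that $\Psi(G,\Pi)\ge\Phi(H)-L|I|\ge M(G)-n^{1.1}$. This proves (i), so Lemma~\ref{lem:split} applies to $\Pi$. Consequently an edge of $I$ is rich whenever both its ends have degree less than $\gamma np^2$ in $Z$. Only $O^*(1)$ vertices violate this degree bound. Together with the vertices of a maximal matching of rich edges, they form a set $X$ as in (ii).

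For (iii), choose $y_i\in S_i$ at random. By (C2), all pairs in different parts are edges of $G$ with probability at least $p^{v^2}-O(n^{-0.4})$. The probability of a repeated vertex or a pair in $Z$ is $O^*(n^{-0.8})$, which is smaller.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
In this section $p\to p_0>0$, so $O^*(1)=O(1)$. Let $\sigma=(1+a)\kappa p_0$. For $\rho=e$, put $\phi(y)=2y$. Otherwise put
\[
\phi(y)=\max_{z\ge0}\bigl(yf(z,1)-\sigma z^2\bigr)=
\begin{cases}y^2/\sigma,&\rho=\lambda,\\ \sigma y/(\sigma-y),&\rho=q.\end{cases}
\]
We use $\phi$ only for $0\le y\le p_0+o(1)$. Since $\sigma\ge4p_0/3$ when $\rho=q$, the maximizing $z$ is bounded. A direct calculation gives
\begin{equation}\label{eq:phi}
\phi\Bigl(\frac{(r-1+\alpha)p_0}{r}\Bigr)-\phi(\kappa p_0)=\beta p_0\,g_\rho(\alpha),
\end{equation}
where $\beta$ equals $\frac2r$, $\frac{2r-1}{r(r-1)}$ and $\frac{4(r-1)}{r(r-2)}$ for $\rho=e$, $\lambda$ and $q$, respectively.

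\begin{lem}\label{lem:insert}
Let $\Pi\in\cN_{n^{1.1}}(G)$, let $|X|=O(1)$, and let $H$ be near-extremal with $H-X\subseteq G[\Pi]$. Suppose that $d_H(w)=(r-1+\alpha_w+o(1))p_0n/r$ for each $w\in X$. Then
\[
\Phi(H)\le\Phi(G[\Pi])+\beta p_0n\sum_{w\in X}g_\rho(\alpha_w)+o(n),
\]
and equality holds if $H-X=G[\Pi]-X$.
\end{lem}

\begin{proof}
We claim that every near-extremal $H$ satisfies
\begin{equation}\label{eq:insert}
\Phi(H)=\Phi(H-X)+n\sum_{w\in X}\phi\bigl(d_H(w)/n\bigr)+o(n).
\end{equation}
This is clear for $\rho=e$. Otherwise, note that $\Phi(H-X)\ge\Phi(H)-O(n)$. So $H-X$ is near-extremal too, and both graphs have $\rho=(\sigma+o(1))n$. Every bounded vector $\bx$ with $\|\bx-\one\|^2=o(n)$ satisfies
\[
\Phi(H;\bx)=\Phi(H-X;\bx)+\sum_{w\in X}d_H(w)f(x_w,1)+o(n).
\]
For the upper bound in \eqref{eq:insert}, take a Perron vector of $H$ and use $\Phi(H-X;\bx)\le\rho(H-X)(n-\sum_{w\in X}x_w^2)$. For the lower bound, take a Perron vector of $H-X$, which vanishes on $X$. Reset each $x_w$, $w\in X$, to the maximizer in $\phi(d_H(w)/n)$, and use $\Phi(H;\bx)\le\rho(H)(n+\sum_{w\in X}x_w^2)$.

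By Lemma~\ref{lem:split}, all degrees in $G[\Pi]$ are $(\kappa p_0+o(1))n$. Apply \eqref{eq:insert} to $H$ and to $G[\Pi]$, and subtract. The lemma follows from \eqref{eq:phi} and $\Phi(H-X)\le\Phi(G[\Pi]-X)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Let $H\in\EX_\rho(G,F)$, and take $\Pi$ and $X$ from Lemma~\ref{lem:structure}. Since $|X|=O(1)$, the last assertion holds. We prove that the supremum is attained and that
\begin{equation}\label{eq:second}
\Phi(H)=M(G)+\beta p_0n\,\nu_\rho(F,p_0)+o(n).
\end{equation}

Let $\mathcal A$ be any $F$-free $p_0$-profile on $W$. Identify $W$ with a subset of $V$, and let $\Pi^*$ attain $M(G)$. For each $j$ and each $S\subseteq W$ with $\PP(T=S)>0$, consider the vertices of $V_j^*\setminus W$ whose $G$-neighborhood in $W$ is $S$. For each $S'\subseteq S$, join a separate proportion $\PP(A_j=S'\mid T=S)$ of them, rounded down, to exactly $S'$. Add these edges to $G[\Pi^*]-W$.

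The resulting subgraph of $G$ is $F$-free, since any $v$ of its vertices span a graph that embeds in $B(\mathcal A)$. It is near-extremal because it contains $G[\Pi^*]-W$. By Lemma~\ref{lem:split}, each $w\in W$ has degree $(r-1+\alpha_w+o(1))p_0n/r$ in it. Lemma~\ref{lem:insert} and the extremality of $H$ give
\begin{equation}\label{eq:lower}
\Phi(H)\ge M(G)+\beta p_0n\sum_{w\in W}g_\rho(\alpha_w)+o(n).
\end{equation}

Conversely, pass to a subsequence on which $|X|$ is constant, and identify $X$ with a fixed set. We may also assume that, for each $j$, the distribution of
\[
\bigl(N_G(y)\cap X,\ N_H(y)\cap X\bigr),\qquad y\text{ uniform in }V_j\setminus X,
\]
converges to that of a pair $(T,A_j)$. By Lemma~\ref{lem:split}, $T$ is a $p_0$-random subset of $X$. Taking the $A_j$ independent given $T$, we obtain a $p_0$-profile $\mathcal A$ on $X$, which we call a \emph{limit profile} of $H$.

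Each value of $A_j$ is the $H$-neighborhood in $X$ of $\Omega(n)$ vertices of $V_j\setminus X$. By Lemma~\ref{lem:structure}(iii), a copy of $F$ in $B(\mathcal A)$ would give one in $H$, so $\mathcal A$ is $F$-free. Lemma~\ref{lem:insert} gives the reverse of inequality \eqref{eq:lower} for this profile. Hence every limit profile has $\rho$-gain $\nu_\rho(F,p_0)$, and \eqref{eq:second} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
From now on $F$ is $t$-color-critical, and $p_\rho(F)$ is defined by \eqref{eq:threshold}. The bound $p_\rho(F)<1$ is part of Theorem~\ref{thm:values}(i) and (ii), whose proofs concern only profiles.

The profile with $|W|=t-1$ and all $A_j=T$ is $F$-free, so $\nu_\rho(F,p)\ge t-1$. Call $w\in W$ \emph{active} if $\PP(w\in A_j)>0$ for all $j$. Every vertex of positive excess is active. Deleting a vertex of nonpositive excess keeps a profile $F$-free and does not decrease its gain.

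\begin{lem}\label{lem:thin}
Let $\mathcal A$ be an $F$-free $p$-profile on $W$ in which all vertices are active.
\begin{enumerate}
\item[(i)] A $t$-subset of $W$ lies in a value of $A_j$ for at most $r-2$ indices $j$.
\item[(ii)] For every $0<p'<p$, there is an $F$-free $p'$-profile on $W$ with excesses $\alpha_w'\ge\alpha_w$, where the inequality is strict whenever $\alpha_w<1$.
\end{enumerate}
In particular, $\nu_\rho(F,p)$ is nonincreasing in $p$.
\end{lem}

\begin{proof}
Suppose that a $t$-set $S$ lies in a value of $A_j$ for all $j\ne1$, say. Use the partition in Definition~\ref{def:crit}(ii). Send one end of each matching edge to $S$, and the other end to a neighbor in the first class of $B(\mathcal A)$, which exists by activity. Send the remaining vertices of that set of the partition to the first class. Send the $r-1$ independent sets to common neighbors of $S$ in the other classes. This embeds $F$, which proves (i).

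For (ii), let $T'$ keep each element of $T$ independently with probability $p'/p$. Set $A_j'=T'$ if $|T'|=1$, and $A_j'=A_j\cap T'$ otherwise. By activity, each value of $A_j'$ lies in a value of $A_j$, so the new profile is $F$-free. Moreover,
\[
\PP(w\in A_j')=\frac{p'}p\,\PP(w\in A_j)+\PP\bigl(w\notin A_j,\ T'=\{w\}\bigr).
\]
If $\alpha_w<1$, then $\PP(w\in T\setminus A_j)>0$ for some $j$, and for this $j$ the last term is positive.
\end{proof}

\begin{lem}\label{lem:zero}
We have $p_\rho(F)=0$ if and only if $F$ is separated.
\end{lem}

\begin{proof}
Suppose that a $t$-set $S$ shows $F$ to be separated. Then $S$ is independent, $F-S$ is $r$-colorable, and each vertex of $F-S$ has at most one neighbor in $S$. So $F\subseteq B(\mathcal A)$ whenever $\mathcal A$ has $t$ active vertices. Hence $\nu_\rho(F,p)=t-1$ for all $p$.

Suppose that $F$ is not separated. Then the following holds.
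\begin{quote}
$(\ast)$ A graph is $F$-free if it becomes $r$-partite on deleting $t$ vertices that are pairwise at distance at least three.
\end{quote}
Indeed, a copy of $F$ would use all $t$ vertices by Definition~\ref{def:crit}(i), and would thus be separated. Take $|W|=t$. Let $A_j=T$ if $|T|=1$, and $A_j=\emptyset$ otherwise. This profile is $F$-free by $(\ast)$. Its excesses equal $r(1-p)^{t-1}-(r-1)$, so its gain tends to $t$ as $p\to0$. Hence $p_\rho(F)>0$.
\end{proof}

The next lemma turns an approximate structure into an exact one.

\begin{lem}\label{lem:close}
Let $H$ and $\Pi$ be as in Lemma~\ref{lem:structure}. Let $\Pi'$ be obtained from $\Pi$ by moving $O(1)$ vertices. If $|V_0'|\le t-1$ and $|H\setminus G[\Pi']|=o(np^v)$, then $H$ is standard.
\end{lem}

\begin{proof}
Suppose that $|V_0'|<t-1$. Move to $V_0'$ the vertex given by Lemma~\ref{lem:stab}(iii) for $U=V_1'$. The resulting partition defines an $F$-free subgraph with $\Phi$ at least $\Phi(H)-o(D)+D/(8r)$, a contradiction. So $|V_0'|=t-1$.

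By Lemma~\ref{lem:missing}, $|G[\Pi']\setminus H|=o(np^v)$. Suppose that $H$ has an edge $yz$ inside $V_j'$ for some $j\ge1$. By Lemma~\ref{lem:split}, the set $V_0'\cup\{y,z\}$ has at least $np^{t+1}/(2r)$ common $H$-neighbors in each $V_i$ with $i\ne j$. Also, each vertex of $V_0'$ has at least $D/(2r)$ neighbors in $H$ inside $V_j$.

Send one matching edge of $F$ to $yz$, and one end of each other matching edge to $V_0'$. Lemma~\ref{lem:structure}(iii) completes the embedding. The other ends go to neighbors of their partners in $V_j$, the rest of their set goes to $V_j$, and the $r-1$ independent sets go to the common neighborhoods above. This contradiction shows that $H\subseteq G[\Pi']$. Lemma~\ref{lem:missing} with $d=0$ gives $H=G[\Pi']$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
It suffices to rule out a sequence of counterexamples $H\in\EX_\rho(G,F)$ in which $G$ is typical and satisfies the conclusions of Lemmas~\ref{lem:split} and~\ref{lem:structure}. We pass to subsequences freely.

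(i) Take $\Pi$ and $X$ from Lemma~\ref{lem:structure}. Suppose first that $p_0>0$, so that $p_0>p_\rho(F)$. Let $W$ be the set of active vertices of a limit profile of $H$. The restriction of this profile to $W$ is $F$-free and has gain at least $t-1$.

We claim that $|W|\le t-1$. Otherwise, by Lemma~\ref{lem:thin}(i), some $w\in W$ has $\alpha_w<1$. Lemma~\ref{lem:thin}(ii) then gives $\nu_\rho(F,p')>t-1$ for $p_\rho(F)<p'<p_0$, contrary to \eqref{eq:threshold}. Each vertex of $X\setminus W$ has $o(n)$ neighbors in $H$ in some part. Move it to that part, and move $W$ to $V_0'$. Then $|H\setminus G[\Pi']|=o(n)$, and $H$ is standard by Lemma~\ref{lem:close}.

Suppose next that $p_0=0$. Then $p_\rho(F)=0$, so some $t$-set $S$ shows that $F$ is separated. Let $W$ be the set of vertices with at least $n^{0.9}$ neighbors in $H$ in their own part, and hence in every part. If $|W|\ge t$, send $S$ into $W$ and properly $r$-color $F-S$. Each vertex of $F-S$ has at most one neighbor in $S$, so Lemma~\ref{lem:structure}(iii) gives a copy of $F$ in $H$. Hence $|W|\le t-1$. After moving $W$ to $V_0'$, we have $|H\setminus G[\Pi']|\le|X|n^{0.9}=o(np^v)$. Again $H$ is standard by Lemma~\ref{lem:close}.

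(ii) Suppose that $H=G[\Pi']$ is standard and extremal. If $p_0>0$, then $p_0<p_\rho(F)$, and monotonicity gives $\nu_\rho(F,p_0)>t-1$. Merging $V_0'$ into $V_1'$ yields a partition in $\cN_{O(n)}(G)$. Lemma~\ref{lem:insert} with $X=V_0'$ gives $\Phi(H)\le M(G)+\beta p_0n(t-1)+o(n)$, contrary to \eqref{eq:second}.

Finally, let $p_0=0$. Since $p_\rho(F)>0$, the graph $F$ is not separated. Move to $V_0'$ the vertex given by Lemma~\ref{lem:stab}(iii) for $U=V_1'$, and call the enlarged set $W$. From the corresponding subgraph of $G$, delete the edges inside $W$ and the edges from $W$ to vertices with at least two neighbors in $W$. By (P1), only $O(np^2)=o(D)$ edges are deleted. The new graph is $F$-free by $(\ast)$, and its $\Phi$ is at least $\Phi(H)+D/(8r)-o(D)$. This contradicts the extremality of $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:values}}
Part (i) is Lemma~\ref{lem:zero}. In upper bounds on $\nu_\rho$ we may assume that all excesses are positive. In particular $\nu_q\le\nu_\lambda\le\nu_e$, and so $p_q(F)\le p_\lambda(F)\le p_e(F)$. We write $m=|W|$.

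\begin{proof}[{\bf Proof of (ii)}]
Let $p^{t-1}\ge1/2$, and let $\mathcal A$ be an $F$-free $p$-profile with positive excesses. For $w\in T$, let $c_w$ be the number of indices $j$ with $w\notin A_j$. Then
\[
p\sum_{w\in W}\alpha_w=\E\sum_{w\in T}(1-c_w).
\]
By Lemma~\ref{lem:thin}(i), any $t$ of the numbers $c_w$ sum to at least $2$. If $|T|\ge t$, the $t$ smallest of them therefore contribute at most $t-2$ to the inner sum, and the others contribute at most $0$. Hence $p\sum_w\alpha_w\le E_m:=\E\,h(\mathrm{Bin}(m,p))$, where $h(k)=k$ for $k\le t-1$ and $h(k)=t-2$ for $k\ge t$.

We have $E_m=mp$ for $m\le t-1$, and
\[
E_{m+1}-E_m=p\bigl(\PP(\mathrm{Bin}(m,p)\le t-2)-\PP(\mathrm{Bin}(m,p)=t-1)\bigr).
\]
For $m=t-1$ this equals $p(1-2p^{t-1})\le0$. For $k<t-1$, the ratio $\binom mk/\binom m{t-1}$ decreases with $m$, so the difference stays nonpositive for all $m\ge t-1$. Thus $E_m\le(t-1)p$ for all $m$. This gives $\nu_e(F,p)=t-1$, and so $p_e(F)\le2^{-1/(t-1)}$.

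For $F=F_{t,s}$, take $W=[t]$ and $A_j=T$, except that $A_1=A_2=[t-1]$ when $T=W$. A copy of $F$ in $B(\mathcal A)$ would contain all of $W$ as an independent set. Every independent set of $F_{t,s}$ has a $K_{r-1}$ in its common neighborhood, whereas $W$ has common neighbors in only $r-2$ classes. So the profile is $F$-free. Its gain is $t-1+g_\rho(1-2p^{t-1})$, which exceeds $t-1$ whenever $p<2^{-1/(t-1)}$.
\end{proof}

\begin{proof}[{\bf Proof of (iii)}]
Here $t=3$ and $r=2$. Take $W=[3]$. Let $A_1=A_2=T\setminus\{3\}$ if $2\in T$, and $A_1=A_2=T$ otherwise. A copy of $F$ in $B(\mathcal A)$ would use all of $W$. But $F$ has diameter two, while the vertices $2$ and $3$ are at distance at least three. So the profile is $F$-free. Its gain is $2+g_\rho(1-2p)$, and hence $p_\lambda(F)\ge1/2$.

By monotonicity, it remains to prove that $\nu_e(F,1/2)\le2$. Let $\mathcal A$ be an $F$-free $\frac12$-profile with positive excesses. Let $\Gamma_j$ be the graph on $W$ whose edges are the pairs lying in a value of $A_j$. View $F$ as the disjointness graph on the $2$-subsets of $[5]$. Deleting the independent set $S=\{15,25,35\}$ leaves a bipartite graph with classes $\{12,13,23\}$ and $\{14,24,34,45\}$. Vertices of the first class have one neighbor in $S$, and those of the second have at most two. Thus a triangle in $\Gamma_j$ would give a copy of $F$.

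So $\Gamma_j$ is triangle-free, and $|A_j|\le2$. By Mantel's theorem, $\Gamma_j$ has at least $i_m=1+m+\binom m2-\lfloor m^2/4\rfloor$ independent sets. Hence
\[
\E|A_j|\le\PP(T\ne\emptyset)+\PP(T\text{ spans an edge of }\Gamma_j)\le2-\frac{1+i_m}{2^m},
\]
and therefore
\[
\sum_w\alpha_w=2\E|A_1|+2\E|A_2|-m\le8-m-\frac{4(1+i_m)}{2^m}.
\]
Since $i_3=5$, $i_4=7$ and $i_5=10$, the right-hand side is at most $2$ for all $m\ge3$. For $m\le2$ the gain is trivially at most $2$.
\end{proof}

\begin{proof}[{\bf Proof of (iv)}]
To make $F=F_{2,s}\cup K_{r+1}$ $r$-colorable, one must delete two vertices of $F_{2,s}$ and one of $K_{r+1}$. So $F$ is $3$-color-critical. It is not separated, since $F_{2,s}$ has diameter two. Hence $p_q(F)>0$.

Let $(\rho,\rho')$ be $(q,\lambda)$ or $(\lambda,e)$, and put $p^*=p_\rho(F)\in(0,1)$. For a sequence $p\uparrow p^*$, choose $F$-free $p$-profiles with positive excesses and $\rho$-gain greater than $2$. Each has at least three active vertices. Consequently
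\begin{quote}
$(\ast\ast)$ no pair of vertices lies in a value of $A_j$ for every $j$.
\end{quote}
Indeed, such a pair would give a copy of $F_{2,s}$, and a third active vertex would give a disjoint $K_{r+1}$.

These profiles have bounded size. To see this, note that $\alpha_w>0$ implies $\PP(w\in A_j)\ge p/2$ for all but at most one $j$. So there is an index $j_0$ such that at least $m/r$ vertices satisfy this for all $j\ne j_0$. The intersection of independent copies of the sets $A_j$, $j\ne j_0$, has expected size at least $(m/r)(p/2)^{r-1}$. By Lemma~\ref{lem:thin}(i), its size is at most $2$.

Thus a subsequence converges in distribution to a $p^*$-profile with nonnegative excesses and $\rho$-gain at least $2$. Every value in the limit is a value in all late terms, so the limit is $F$-free and satisfies $(\ast\ast)$. A vertex of excess $1$ lies in every $A_j$ whenever it lies in $T$. By $(\ast\ast)$, at most one excess equals $1$, and so some excess lies in $(0,1)$. Hence the $\rho'$-gain is greater than $2$.

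By enlarging $T$, we may regard the same sets $A_j$ as a $p$-profile for any $p>p^*$. Its excesses depend continuously on $p$, so its $\rho'$-gain exceeds $2$ when $p$ is close to $p^*$. Therefore $p_{\rho'}(F)>p^*$.
\end{proof}

\end{document}
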